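# A Complexity Dichotomy for Uncertainty Sets in Robust Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grand-Clément, Si and Wang proved that a convex compact uncertainty set satisfies the robust Bellman equation for all rewards only if it is s-rectangular. This leaves open whether other sets can be handled efficiently by other algorithms. We show that, unless P = NP, they cannot once independent copies of a set may be combined. Fix any compact uncertainty set $K$ and any discount factor, and consider the robust MDPs obtained by linking copies of $K$ with known transitions. If the convex hull of $K$ is s-rectangular, dynamic programming evaluates and optimizes stationary policies. Otherwise, evaluation and optimization are NP-hard to approximate within a constant. For rewards that do not depend on the next state, the same dichotomy holds, with the weak simultaneous solvability property as the boundary. Beyond that boundary we obtain the largest possible gap: for discount factors near one, and for the average reward, it is NP-hard to tell a value below $\varepsilon$ from a value above $1-\varepsilon$. We also prove an unconditional version for linear and semidefinite formulations.

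## 1. Introduction

In a robust Markov decision process (MDP), the transition kernel is only known to lie in an uncertainty set, and a policy is judged by its worst-case return. Dynamic programming applies when this set is a product over state-action pairs [8, 13] or over states [19]. The latter sets are called *s-rectangular*. It also applies to *r-rectangular* sets, whose rows are mixtures of independent factors, provided that rewards do not depend on the next state [2, 3].

Grand-Clément, Si and Wang [5] determined the reach of this approach. The robust Bellman equation evaluates all stationary policies correctly exactly when the set has a *simultaneous solvability property* (SSP). For convex compact sets, the SSP is s-rectangularity. When rewards do not depend on the next state, a weak SSP takes its place. These theorems concern one solution method. Their authors propose looking for models that can be solved efficiently by other methods, and they leave the average reward open.

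Existing lower bounds do not say where such models could lie. For polytopes given in the input, policy evaluation is strongly NP-hard [19]. Suilen and Pérez [17] recently showed that it is $\forall\mathbb R$-complete, and that the exact threshold problem for history-dependent policies is undecidable. Hardness is also known for finite lists of kernels [9], and for r-rectangular sets with next-state rewards, even with one factor [4]. In all these results the reduction designs the coupling, so they do not decide whether a *prescribed* coupling is hard. Some couplings do admit algorithms, for example through state augmentation [12] or for a single global $\ell_1$ ball [10].

> **Research question.** Which uncertainty sets lead to robust MDPs that can be solved efficiently by any method?

A single set has no asymptotic complexity, so we study the family that it generates. A *$K$-network* consists of independent copies of a fixed set $K$, linked by known transitions. Any model of uncertainty that contains $K$ and permits such combinations contains these networks. This viewpoint is borrowed from dichotomy theorems for constraint satisfaction [16, 18]. Our **main contributions** are the following.

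**Rectangularity is necessary for tractability.** Let $K$ be any compact set whose convex hull is not s-rectangular. At every discount factor, policy evaluation and policy optimization on $K$-networks are NP-hard to approximate within a constant (Theorem 1). Thus, wherever the main theorem of [5] shows that the Bellman equation fails, every polynomial-time algorithm fails unless P = NP.

**An optimal gap when rewards do not depend on the next state.** For these rewards the boundary is exactly the weak SSP (Theorem 2). Every violation of it, however small, makes it NP-hard to improve on the constant estimate $1/2$ of a value in $[0,1]$ (Theorem 3). For polytopes, this also classifies average-reward evaluation (Corollary 2).

**An unconditional version.** For polytopes, the same properties decide whether policy evaluation has a linear or semidefinite formulation of polynomial size (Theorem 4). The lower bound holds for every compact $K$ that violates them.

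Section 2 gives the definitions. Sections 3 and 4 treat the two reward models, and Section 5 treats convex formulations. Section 6 gives examples and explains in what sense the results are sharp.

### 1.1. Notation

We write $\Delta(\mathcal E)$ for the probability simplex on a finite set $\mathcal E$, $e_s$ for a coordinate vector, and $\mathbf 1$ for the all-ones vector. Uncertainty sets are nonempty and compact. Graphs may have parallel edges but no loops.

## 2. Preliminaries on robust MDPs

A robust MDP has finite state and action sets $\mathcal X$ and $\mathcal A$, rewards $r_{xax'}$, an initial distribution $\mu$, and an uncertainty set $\mathcal P\subseteq\Delta(\mathcal X)^{\mathcal X\times\mathcal A}$. The kernel $P\in\mathcal P$ is chosen once. For $\gamma\in(0,1)$, the normalized return is
$$R_\gamma(\pi,P)=(1-\gamma)\,\mathbb E^{\pi,P}\sum_{t\ge0}\gamma^t r_{x_ta_tx_{t+1}}.$$
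We write $R_1$ for the lower limit of the expected average reward. Let $\Pi_{\sf S}$ and $\Pi_{\sf H}$ be the stationary and the history-dependent randomized policies. We study three problems:
$$\text{(PE)}\ \min_{P\in\mathcal P}R_\gamma(\pi,P)\ \text{ for a given }\pi\in\Pi_{\sf S},$$
$$\text{(OS)}\ \max_{\pi\in\Pi_{\sf S}}\min_{P\in\mathcal P}R_\gamma(\pi,P),\qquad \text{(OH)}\ \sup_{\pi\in\Pi_{\sf H}}\inf_{P\in\mathcal P}R_\gamma(\pi,P).$$
The robust Bellman operators are
$$T^\pi(v)_x=\min_{P\in\mathcal P}\sum_a\pi_{xa}P_{xa}^\top\big((1-\gamma)r_{xa}+\gamma v\big),\qquad T(v)_x=\max_{\pi\in\Pi_{\sf S}}T^\pi(v)_x .$$
They are monotone $\gamma$-contractions. Their fixed points are denoted $u^\pi$ and $u^\star$.

**Compatible sets.** In the *general regime*, rewards are arbitrary. In the *weak regime*, they do not depend on the next state. Fix an uncertainty set $K\subseteq\Delta(\mathcal S)^{\mathcal S\times\mathcal A}$ on a finite state set $\mathcal S$. In the general regime, every array $W\in\mathbb R^{\mathcal S\times\mathcal A\times\mathcal S}$ is called *admissible*. In the weak regime, the admissible arrays are those of the form $W_{sas'}=\rho_{sa}+V_{s'}$.

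**Definition 1.** The set $K$ is *compatible* if, for every $\pi\in\Delta(\mathcal A)^{\mathcal S}$ and every admissible $W$, a single $P\in K$ minimizes all the functions
$$P\mapsto\sum_a\pi_{sa}P_{sa}^\top W_{sa},\qquad s\in\mathcal S.\tag{1}$$

This is the SSP of [5] in the general regime, and the weak SSP in the weak regime. By [5, Sections 3 and 4], it is equivalent to what that paper calls s-DP-compatibility and weak s-DP-compatibility, respectively.

**Networks.** We now define the family generated by $K$.

**Definition 2.** A *$K$-network* is specified by a finite index set $I$, a state set $\mathcal X\supseteq I\times\mathcal S$, a known kernel $P^0$, a number $\theta\in(0,1]$, and known distributions $Q^i_{s'}\in\Delta(\mathcal X)$ for $i\in I$ and $s'\in\mathcal S$. Its uncertainty set $\mathcal P$ contains one kernel for each $(P^i)_{i\in I}\in K^I$, given by
$$P_{(i,s)a}=\theta\sum_{s'}P^i_{sas'}Q^i_{s'}+(1-\theta)P^0_{(i,s)a},\qquad P_{xa}=P^0_{xa}\quad\text{for }x\notin I\times\mathcal S.$$
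The states $(i,s)$ are the *entries* of copy $i$. The network is *pure* if $\theta=1$ and each $Q^i_{s'}$ is a point mass at its own state $[i,s']\notin I\times\mathcal S$, called an *exit*.

The set $K$ is itself a network with one copy. The uncertainty set of a pure network is the Cartesian power $K^I$, together with some known rows.

**Computational conventions.** The set $K$ is fixed, and so is the rational discount factor unless stated otherwise. The input consists of a network, $\mu$, rewards in $[0,1]$ and, for (PE), a policy. All input data are rational. A problem is *tractable* if, for each $\varepsilon>0$, some polynomial-time algorithm computes its value within $\varepsilon$.

For $\ell<h$, the problem $\mathrm{Gap}(\ell,h)$ takes such an input, with a stationary policy $\hat\pi$, and asks to distinguish
$$\text{High: }\ \min_{P\in\mathcal P}R_\gamma(\hat\pi,P)\ge h\qquad\text{from}\qquad\text{Low: }\ \sup_{\pi\in\Pi_{\sf H}}\inf_{P\in\mathcal P}R_\gamma(\pi,P)\le\ell .$$
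The values satisfy (PE) $\le$ (OS) $\le$ (OH). Hence hardness of $\mathrm{Gap}(\ell,h)$ makes all three hard to approximate within any error below $(h-\ell)/2$.

## 3. Tractable uncertainty sets

**Theorem 1.** *Let $K$ be compact and let $\gamma\in(0,1)$ be rational. In the general regime:*

1. *If $\operatorname{conv}K$ is s-rectangular, then (PE) and (OS) are tractable on $K$-networks. So is (OH) if $K$ is convex.*
2. *Otherwise, there are constants $\ell<h$ such that $\mathrm{Gap}(\ell,h)$ is NP-hard on pure $K$-networks.*

*In particular, if P $\ne$ NP and $K$ is convex, each of the three problems is tractable if and only if $K$ is s-rectangular.*

The hypothesis is linked to Definition 1 by the following form of the main theorem of [5], which does not require convexity.

**Lemma 1.** *In the general regime, $K$ is compatible if and only if $\operatorname{conv}K$ is s-rectangular.*

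*Proof of Lemma 1.* Let $K_s$ be the projection of $K$ on the rows of state $s$. After absorbing $\pi$ into $W$, compatibility says that
$$\min_{P\in K}\sum_s\langle P_s,W_s\rangle=\sum_s\min_{P_s\in K_s}\langle P_s,W_s\rangle\quad\text{for every }W.$$
Equivalently, $K$ and $\prod_sK_s$ have the same support function. This means that $\operatorname{conv}K=\prod_s\operatorname{conv}K_s$. ∎

The lemmas and propositions in the rest of this section hold in both regimes.

### 3.1. Compatible sets

Networks inherit compatibility, so the conclusions of [5] carry over to them. We include the short argument.

**Proposition 1.** *Let $K$ be compatible. On every $K$-network, and for all real rewards of the regime, (PE) equals $\mu^\top u^\pi$ and (OS) equals $\mu^\top u^\star$. If $K$ is convex, (OH) also equals $\mu^\top u^\star$. Computing these values is tractable.*

*Proof of Proposition 1.* Let $W$ be an admissible array on $\mathcal X$. The array $W^i_{sas'}=(Q^i_{s'})^\top W_{(i,s)a}$ is admissible on $\mathcal S$. Applying Definition 1 to each $W^i$ shows that $\mathcal P$ is compatible.

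By monotonicity, $u^\pi$ is a lower bound on the value function of $\pi$ under every kernel. A simultaneous minimizer for the admissible array $(1-\gamma)r_{xax'}+\gamma u^\pi_{x'}$ attains this bound. Moreover $u^\pi\le u^\star$, with equality when $\pi$ attains the maximum in $T(u^\star)$. This proves the first two identities.

Suppose that $K$ is convex, and put $D_{xa}(P)=P_{xa}^\top((1-\gamma)r_{xa}+\gamma u^\star)-u^\star_x$. Any distribution on $\mathcal X\times\mathcal A$ can be written as $m_x\pi_{xa}$, and compatibility gives
$$\min_{P\in\mathcal P}\sum_{x,a}m_x\pi_{xa}D_{xa}(P)=\sum_xm_x\big(T^\pi(u^\star)_x-u^\star_x\big)\le0 .$$
By the minimax theorem, one $P\in\mathcal P$ satisfies $D_{xa}(P)\le0$ for all $x,a$. Under this kernel, no policy earns more than $\mu^\top u^\star$.

Finally, fix $\varepsilon>0$. Replace $K$ in the operators by a finite set of rational kernels within Hausdorff distance $(1-\gamma)\varepsilon/2$, measured by the largest $\ell_1$ distance between rows. The fixed points move by at most $\varepsilon/2$. Each coordinate of the new operators is a finite minimum or the value of a matrix game of fixed size. A fixed number of iterations then gives accuracy $\varepsilon$. ∎

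### 3.2. Incompatible sets

Assume now that $K$ is not compatible. The reduction faces two difficulties. Nothing else is known about the geometry of $K$, and the decision-maker may choose actions that cancel the interactions we try to create. We handle the first through concavity. For the second, we let the adversary deviate from a base configuration so rarely that the decision-maker must stay nearly optimal for that configuration.

Since $K$ is not a singleton, some coordinate $P_{s_0a_0s_1}$ has minimum $\alpha$ and maximum $\beta>\alpha$ on $K$. Put
$$\xi(\sigma)=\beta-(\beta-\alpha)\sigma,\qquad\sigma\in[0,1].$$
Given an array $W$, define, for $\pi\in\Delta(\mathcal A)^{\mathcal S}$ and $y\in\mathbb R_+^{\mathcal S}$,
$$f(\pi,y,P)=\sum_{s,a}y_s\pi_{sa}P_{sa}^\top W_{sa},\qquad F(\pi,y)=\min_{P\in K}f(\pi,y,P),\qquad M(y)=\max_\pi F(\pi,y).$$
Given also $w\in\Delta(\mathcal S)$ and a state $s^\star$, set
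$$w(\sigma,\sigma')_s=\begin{cases}\xi(\sigma)\,w_s,&s=s^\star,\\ \xi(\sigma')\,w_s,&s\ne s^\star,\end{cases}\qquad C_\pi(\sigma,\sigma')=F\big(\pi,w(\sigma,\sigma')\big).$$
Each $C_\pi$ is concave on $[0,1]^2$.

**Lemma 2.** *There are an admissible $W$, a rational $w\in\Delta(\mathcal S)$, a state $s^\star$ and an integer $q\ge3$ with the following property. If $\pi^\star$ maximizes*
$$\Psi(\pi)=\Big(1-\frac2q\Big)C_\pi(0,0)+\frac1qC_\pi(1,0)+\frac1qC_\pi(0,1),$$
*then*
$$\kappa:=C_{\pi^\star}(0,0)+C_{\pi^\star}(1,1)-C_{\pi^\star}(1,0)-C_{\pi^\star}(0,1)>0 .$$

*Proof of Lemma 2.* **Part 1: choice of $W$.** Take $\pi^\circ$ and an admissible $W$ for which the functions (1) have no common minimizer. Let $P^{(s)}\in K$ minimize the function indexed by $s$. Subtract $(P^{(s)}_{sa})^\top W_{sa}$ from each $W_{sas'}$. This preserves admissibility and all minimizers.

Now $f(\pi,e_s,P^{(s)})=0$ for every $\pi$, and $F(\pi^\circ,e_s)=0$. Hence $M(e_s)=0$. For $\pi^\circ$, the functions (1) are nonnegative on $K$ and never vanish together. By compactness,
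$$M(\mathbf 1)\ge F(\pi^\circ,\mathbf 1)>0.\tag{2}$$
The function $M$ is continuous and positively homogeneous. It is also concave: $M(y)$ is the maximum of the concave function $z\mapsto\min_{P\in K}\sum_{s,a}z_{sa}P_{sa}^\top W_{sa}$ over $z\ge0$ with $\sum_az_{sa}=y_s$ for all $s$.

**Part 2: choice of $w$ and $s^\star$.** For $y$ with positive entries and $s\in\mathcal S$, put $y'=y_se_s$ and $y''=y-y'$. Both are nonzero, since an incompatible set has at least two states. Concavity and homogeneity give
$$M(\alpha y'+\beta y'')+M(\beta y'+\alpha y'')\le(\alpha+\beta)M(y).\tag{3}$$

Suppose that equality always holds. A concave function that meets a chord at its midpoint is affine on that chord. So $M$ is linear on the planar cone spanned by the two arguments on the left of (3). This cone contains $y$ in its relative interior.

Apply this observation to each vector $t'y'+t''y''$ with $t',t''>0$. The function $(t',t'')\mapsto M(t'y'+t''y'')$ is then locally linear on the open quadrant, and hence linear on its closure. Therefore $M(y)=M(y')+M(y'')=M(y'')$. By continuity, setting a coordinate to zero never changes $M$ on $\mathbb R_+^{\mathcal S}$. This gives $M(\mathbf 1)=0$, contradicting (2).

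Thus (3) is strict for some $y=w$ and $s=s^\star$. By homogeneity and continuity, we may take $w$ rational and in $\Delta(\mathcal S)$. We have obtained
$$\delta:=(\alpha+\beta)M(w)-M(w(1,0))-M(w(0,1))>0 .$$

**Part 3: choice of $q$.** We have $|C_\pi|\le\|W\|_\infty$, $C_\pi(0,0)=\beta F(\pi,w)$ and $C_\pi(1,1)=\alpha F(\pi,w)$. Comparing $\Psi(\pi^\star)$ with the value of $\Psi$ at a policy attaining $M(w)$ gives
$$\Big(1-\frac2q\Big)\beta\,\big(M(w)-F(\pi^\star,w)\big)\le\frac{4\|W\|_\infty}{q}.$$
Since $F\le M$ and $\alpha+\beta\le2\beta$,
$$\kappa\ge(\alpha+\beta)F(\pi^\star,w)-M(w(1,0))-M(w(0,1))\ge\delta-\frac{8\|W\|_\infty}{q-2}.$$
This is positive for large $q$. ∎

Fix these objects, which depend only on $K$ and the regime, and write $C=C_{\pi^\star}$. There are numbers $c_1,c_2$ such that
$$C(\sigma,\sigma')=C(0,0)+c_1\sigma+c_2\sigma'+\kappa\sigma\sigma'\qquad\text{on }\{0,1\}^2.\tag{4}$$
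Define
$$\lambda=\frac{c_1+c_2+\kappa/q}{\beta-\alpha},\qquad \bar z=\lambda\beta+C(0,0)-\frac{\kappa}{q^2}.$$

**The network of a graph.** Let $H$ be a graph on a vertex set $U$, without isolated vertices. Let $E$ be its set of arcs, with two opposite arcs for each edge. The pure network $N(H)$ has one copy of $K$ for each vertex, one copy for each arc, and an absorbing sink. Its dynamics and rewards are as follows. Unspecified rewards are zero.

- **Layer 0: entries of vertex copies.** The initial state is $(i,s_0)$ with probability $\deg(i)/|E|$. Every action other than $a_0$ earns $-2(|\lambda|+\|W\|_\infty)$.
- **Layer 1: exits of vertex copies.** The exit $[i,s_1]$ earns $\lambda$. For each arc $e$ leaving $i$, it moves to $(e,s^\star)$ with probability $w_{s^\star}/\deg(i)$. For each arc $e$ entering $i$ and each $s\ne s^\star$, it moves to $(e,s)$ with probability $w_s/\deg(i)$. The other exits move to the sink. Actions have no effect.
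- **Layers 2 and 3: entries and exits of arc copies.** In the general regime, moving from $(e,s)$ to $[e,s']$ under action $a$ earns $W_{sas'}$. In the weak regime, we pay the same amount as $\rho_{sa}$ at the entry and $V_{s'}$ at the exit. All these exits move to the sink.

A state in layer $t$ can be visited only at time $t$. Let $Z(\pi,P)$ be the expected undiscounted total reward. For a kernel $P$, define $\sigma\in[0,1]^U$ by $P^i_{s_0a_0s_1}=\xi(\sigma_i)$.

**Lemma 3.** *Replacing the first action of a policy by $a_0$ does not decrease $Z$ under any kernel. If $\pi\in\Pi_{\sf H}$ starts with $a_0$, there are $\pi^e\in\Delta(\mathcal A)^{\mathcal S}$, independent of $P$, such that*
$$Z(\pi,P)=\frac1{|E|}\sum_{e=(i,j)\in E}\Big[\lambda\,\xi(\sigma_i)+f\big(\pi^e,w(\sigma_i,\sigma_j),P^e\big)\Big].\tag{5}$$

*Proof of Lemma 3.* The total reward after time zero has absolute value at most $|\lambda|+\|W\|_\infty$. This proves the first claim.

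The exit $[i,s_1]$ is reached with probability $\deg(i)\xi(\sigma_i)/|E|$, which gives the first term in (5). Let $e=(i,j)$. The entry $(e,s)$ can be reached only from $[i,s_1]$ if $s=s^\star$, and only from $[j,s_1]$ otherwise. It is reached with probability $w(\sigma_i,\sigma_j)_s/|E|$.

All histories leading to $(e,s)$ have the same sequence of states. They differ only in the action at time one, which affects no transition and whose conditional law does not depend on $P$. Averaging over that action gives the law $\pi^e_s$ of the action played at $(e,s)$. ∎

For $\sigma\in\{0,1\}^U$, put
$$g_H(\sigma)=\frac1{|E|}\sum_{(i,j)\in E}\Big[\sigma_i\sigma_j-\frac{\sigma_i+\sigma_j}{2q}+\frac1{q^2}\Big].$$
Since arcs come in opposite pairs, (4) and the choice of $\lambda$ give
$$\frac1{|E|}\sum_{(i,j)\in E}\big[\lambda\xi(\sigma_i)+C(\sigma_i,\sigma_j)\big]=\bar z+\kappa\,g_H(\sigma)\qquad\text{on }\{0,1\}^U.\tag{6}$$

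**The reduction.** We use the following consequence of the PCP theorem.

**Fact 1** (Petrank [14]; see also Guruswami and Sinop [6]). *For every $q\ge3$ there is $\eta>0$ such that it is NP-hard to distinguish $q$-colorable graphs from graphs in which every assignment of $q$ colors leaves at least a fraction $\eta$ of the edges monochromatic.*

Call graphs of the second kind *far*. The next lemma is a weighted form of the classical reduction from coloring to stable sets by a product with a clique.

**Lemma 4.** *Given a graph $G$, one can construct in polynomial time a graph $H$ without isolated vertices such that:*

1. *if $G$ is $q$-colorable, so is $H$;*
2. *if $G$ is far, then $g_H\ge\eta/(2q^2)$ on $\{0,1\}^U$.*

*Proof of Lemma 4.* Delete the isolated vertices of $G$. The vertices of $H$ are the pairs $(b,c)$, where $b$ is a vertex of $G$ and $c\in\mathbb Z_q$. Each edge $bb'$ of $G$ contributes $q^2$ edges to $H$: the $q$ edges joining $(b,c)$ to $(b',c)$, a clique on $\{b\}\times\mathbb Z_q$, and a clique on $\{b'\}\times\mathbb Z_q$. A proper coloring $\chi$ of $G$ gives the proper coloring $(b,c)\mapsto\chi(b)+c$ of $H$.

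Given $\sigma$, let $n_b=\sum_c\sigma_{(b,c)}$. The bracket in $g_H$, summed over the $q^2$ edges contributed by $bb'$, equals
$$\sum_c\sigma_{(b,c)}\sigma_{(b',c)}+\tfrac12(n_b-1)^2+\tfrac12(n_{b'}-1)^2 .$$
If $n_b=1$, give $b$ the unique color $c$ with $\sigma_{(b,c)}=1$. Color the other vertices arbitrarily. The displayed quantity is nonnegative, and it is at least $1/2$ whenever $bb'$ is monochromatic. Averaging over the edges of $G$ proves the second claim. ∎

**Proposition 2.** *There are rational constants $B>0$ and $z_0<z_1$ with the following property. Given $G$, one can construct in polynomial time the network $N(H)$, rational rewards of the regime bounded by $B$ in absolute value, and a rational stationary policy $\hat\pi$, such that:*

1. *if $G$ is far, then $Z(\hat\pi,P)\ge z_1$ for every $P\in\mathcal P$;*
2. *if $G$ is $q$-colorable, there is a finitely supported distribution $\nu$ on $\mathcal P$ with $\mathbb E_{P\sim\nu}Z(\pi,P)\le z_0$ for every $\pi\in\Pi_{\sf H}$.*

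*Proof of Proposition 2.* Take $H$ from Lemma 4. Let $\hat\pi$ play $\pi^\star$ at the entries of arc copies and $a_0$ elsewhere. We first work with real data.

**Part 1: far graphs.** By (5), $Z(\hat\pi,P)$ is at least the left side of (6), evaluated at some $\sigma\in[0,1]^U$. That expression is concave in $\sigma$, so its minimum is attained on $\{0,1\}^U$. Hence
$$Z(\hat\pi,P)\ge\bar z+\Gamma,\qquad\text{where }\Gamma=\kappa\eta/(2q^2).$$

**Part 2: colorable graphs.** Fix a proper $q$-coloring of $H$, and let $\sigma$ be the indicator of a uniformly random color class. On every arc, $(\sigma_i,\sigma_j)$ equals $(1,0)$ and $(0,1)$ with probability $1/q$ each, and $(0,0)$ otherwise. Consequently,
$$\mathbb E\,g_H(\sigma)=0,\qquad \mathbb E\,C(\sigma_i,\sigma_j)=\Psi(\pi^\star).$$
Apply the minimax theorem on $\Delta(\mathcal A)^{\mathcal S}\times(\operatorname{conv}K)^3$. It gives $\bar P^{00},\bar P^{10},\bar P^{01}\in\operatorname{conv}K$ such that
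$$\mathbb E\,f\big(\pi,w(\sigma_i,\sigma_j),\bar P^{\sigma_i\sigma_j}\big)\le\Psi(\pi^\star)\qquad\text{for all }\pi\in\Delta(\mathcal A)^{\mathcal S}.\tag{7}$$

To define $\nu$, first draw $\sigma$. For each vertex $i$, take $P^i\in K$ with $P^i_{s_0a_0s_1}=\xi(\sigma_i)$. For each arc $e=(i,j)$, draw $P^e$ from a finitely supported distribution on $K$ with mean $\bar P^{\sigma_i\sigma_j}$. Since $f$ is linear in $P$, Lemma 3, (7) and (6) give, for every $\pi\in\Pi_{\sf H}$,
$$\mathbb E_{P\sim\nu}Z(\pi,P)\le\mathbb E\,\frac1{|E|}\sum_{(i,j)\in E}\big[\lambda\xi(\sigma_i)+C(\sigma_i,\sigma_j)\big]=\bar z .$$

**Part 3: rational data.** The known transitions and $\mu$ are already rational. The rewards and $\pi^\star$ involve finitely many constants that do not depend on $G$, and a trajectory collects at most four nonzero rewards. We can therefore replace these constants, once and for all, by rationals so close that both bounds change by at most $\Gamma/4$. Choose rationals with $\bar z+\Gamma/4\le z_0<z_1\le\bar z+3\Gamma/4$. ∎

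*Proof of Theorem 1.* The first statement follows from Lemma 1 and Proposition 1. For the second, $K$ is incompatible by Lemma 1, so Proposition 2 applies. Replace each reward $r$ in layer $t$ by $\frac12+\gamma^{3-t}r/(2B)$, and give the sink reward $\frac12$. The new rewards lie in $[0,1]$, and
$$R_\gamma(\pi,P)=\frac12+\frac{(1-\gamma)\gamma^3}{2B}\,Z(\pi,P).\tag{8}$$
Let $\ell$ and $h$ be the images of $z_0$ and $z_1$ under (8). Far graphs give High instances. Colorable graphs give Low instances, because an infimum over $\mathcal P$ is at most an average under $\nu$. Fact 1 completes the proof. ∎

## 4. Tractable uncertainty sets in the weak regime

When rewards do not depend on the next state, more sets become compatible, including all r-rectangular sets [5]. No other sets become tractable.

**Theorem 2.** *Let $K$ be compact and let $\gamma\in(0,1)$ be rational. In the weak regime:*

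1. *If $K$ has the weak SSP, then (PE) and (OS) are tractable on $K$-networks. So is (OH) if $K$ is convex.*
2. *Otherwise, there are constants $\ell<h$ such that $\mathrm{Gap}(\ell,h)$ is NP-hard on pure $K$-networks.*

*Proof of Theorem 2.* Apply Propositions 1 and 2 in the weak regime. The rescaling leading to (8) keeps rewards independent of the next state. ∎

One might still hope to find a good policy without estimating its value. This is hard as well.

**Corollary 1.** *Suppose that $|\mathcal A|\ge2$ and that we are in the second case of Theorem 1 or Theorem 2. For some $\varepsilon>0$, no polynomial-time algorithm computes even the initial action distribution of an $\varepsilon$-optimal policy for (OS) or (OH), unless P = NP.*

*Proof of Corollary 1.* Add a new initial state with reward zero. One action leads to $\mu$. All other actions lead to an absorbing state with reward $m=(\ell+h)/2$.

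Let $v$ be the optimal value of the original instance. The new optimum is $\gamma\max(v,m)$. A policy that takes the first action with probability $p$ guarantees at most $\gamma(pv+(1-p)m)$. If $\varepsilon<\gamma(h-\ell)/4$, every $\varepsilon$-optimal policy therefore has $p>1/2$ in the High case and $p<1/2$ in the Low case. ∎

### 4.1. Optimal inapproximability

The gap in Theorem 2 depends on $K$ and may be very small. Over long horizons, this dependence disappears.

**Theorem 3.** *Let $K$ be a compact set without the weak SSP, and let $\varepsilon\in(0,1/2)$. There is $\gamma_0<1$ such that $\mathrm{Gap}(\varepsilon,1-\varepsilon)$ is NP-hard on $K$-networks for every $\gamma\in[\gamma_0,1]$, including the average reward $\gamma=1$. This holds even for rewards in $\{0,1\}$ that depend only on the current state.*

The constant estimate $1/2$ always has error at most $1/2$. So when the discount factor is part of the input, no polynomial-time algorithm guarantees a smaller constant error unless P = NP.

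*Proof of Theorem 3.* We convert rewards into a probability of success, and then take a majority.

**Part 1: one trial.** Start from the instance of Proposition 2 in the weak regime. At a state $x$ in layer $t$, under action $a$, follow the original transition with probability $1/2$. Otherwise end the trial, and declare success with probability
$$\frac12+\frac{2^t\,r_{xa}}{16B}\in[0,1].$$
At the sink, end the trial and declare success with probability $1/2$. The added transitions are known, so Definition 2 allows them with $\theta=1/2$. This is where we need $r_{xa}$ not to depend on the next state.

Along a trajectory of the original network that reaches layer $t$, the trial ends there with probability $2^{-t-1}$. The success probability is therefore
$$\frac12+\frac{Z(\pi,P)}{32B}.$$
A trial lasts at most five steps. Put $p_0=\frac12+z_0/(32B)$ and $p_1=\frac12+z_1/(32B)$.

**Part 2: repetition.** Fix $n$ with $\exp(-n(p_1-p_0)^2/2)\le\varepsilon/2$. Take a separate copy of the trial for each pair $(m,k)$ with $0\le k\le m<n$, and start in trial $(0,0)$. From trial $(m,k)$, success leads to the initial distribution of trial $(m+1,k+1)$. Failure leads to that of trial $(m+1,k)$.

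After $n$ trials, the process moves to an absorbing winning state if it has had at least $n(p_0+p_1)/2$ successes. Otherwise it moves to an absorbing losing state. The winning state has reward one, and all other rewards are zero. For every policy, every kernel and every $\gamma\in(0,1]$,
$$\gamma^{5n}\,\mathbb P(\text{win})\le R_\gamma\le\mathbb P(\text{win}).\tag{9}$$
Choose $\gamma_0<1$ with $\gamma_0^{5n}\ge1-\varepsilon/2$.

**Part 3: the two cases.** If $G$ is far, use $\hat\pi$ in every trial. Under any kernel, each trial succeeds with conditional probability at least $p_1$. The Azuma–Hoeffding inequality gives $\mathbb P(\text{win})\ge1-\varepsilon/2$. By (9), $R_\gamma\ge1-\varepsilon$.

If $G$ is colorable, draw the kernels of the trials independently from $\nu$, and fix any history-dependent policy. The history before a trial involves only the kernels of earlier trials. Conditionally on that history, the current kernel still has law $\nu$, and the continuation of the policy is a history-dependent policy for one trial. So each trial succeeds with conditional probability at most $p_0$. The winning probability, averaged over kernels, is at most $\varepsilon/2$. By (9), some kernel holds this policy to $R_\gamma\le\varepsilon$. ∎

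### 4.2. The average reward

Let $K$ be a polytope, and fix a $K$-network and $\pi\in\Pi_{\sf S}$. Following [7], consider the finite minimizing MDP on $\mathcal X$ whose actions are the vertices of $K$. At an entry $(i,s)$, a vertex produces the transitions and expected reward that $\pi$ would produce if $P^i$ were that vertex. At other states, all vertices produce the known ones. We call this the *adversarial MDP*. Its Bellman operator is $T^\pi$.

**Corollary 2.** *Let $K$ be a rational polytope, and consider the weak regime. If $K$ has the weak SSP, then $\min_{P\in\mathcal P}R_1(\pi,P)$ can be computed exactly in polynomial time on $K$-networks, for any given $\pi\in\Pi_{\sf S}$. Otherwise, it is NP-hard to approximate the worst-case average reward within any constant error below $1/2$.*

*Proof of Corollary 2.* The second statement follows from Theorem 3. For the first, as $\gamma\to1$, the number $\mu^\top u^\pi$ converges to the optimal average reward $g^\star$ of the adversarial MDP. This limit can be computed by linear programming [15, Chapters 9 and 10]. Every kernel satisfies $R_1(\pi,P)=\lim_{\gamma\to1}R_\gamma(\pi,P)\ge g^\star$.

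The simultaneous minimizers in Definition 1 form a nonempty face of $K$, so they include a vertex. Hence, for each $\gamma$, the worst kernel in Proposition 1 can be built from vertices of $K$. There are finitely many such kernels, so one of them is worst along a sequence $\gamma\to1$. Its average reward is $g^\star$. ∎

## 5. Convex formulations

We now dispense with the assumption P $\ne$ NP for a broad class of methods. Fix a network, $\mu$, $\gamma\in(0,1)$ and $\pi\in\Pi_{\sf S}$. Let $d^P$ be the normalized discounted occupancy measure. It is indexed by triples $(x,a,x')$ in the general regime, and by pairs $(x,a)$ in the weak regime. Then (PE) minimizes $\langle r,d\rangle$ over
$$\mathcal O=\operatorname{conv}\{d^P:P\in\mathcal P\}.$$
A *semidefinite lift of size $m$* represents $\mathcal O$ as an affine image of an affine slice of the cone of $m\times m$ positive semidefinite matrices. A linear formulation with $m$ inequalities is a special case.

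**Fact 2** (Lee, Raghavendra and Steurer [11]). *There are graphs on $n$ vertices whose stable set polytopes require semidefinite lifts of size $2^{\Omega(n^{1/13})}$.*

**Theorem 4.** *Fix either regime and $\gamma\in(0,1)$.*

1. *If $K$ is a compatible polytope with $k$ vertices, then $\mathcal O$ always has a linear formulation with at most $k|\mathcal X|$ inequalities.*
2. *If $K$ is any incompatible compact set, there are pure $K$-networks with $O(n^2)$ states, and stationary policies, for which every semidefinite lift of $\mathcal O$ has size $2^{\Omega(n^{1/13})}$.*

*Proof of Theorem 4.* **Part 1.** The occupancy polytope of the adversarial MDP is defined by equations and $k|\mathcal X|$ nonnegativity constraints. Map it linearly to the occupancies that it induces in the network. By Proposition 1, every reward vector has the same minimum, $\mu^\top u^\pi$, on this image and on $\mathcal O$. The two compact convex sets therefore coincide.

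**Part 2.** We exhibit a face of $\mathcal O$ that projects onto a hard polytope, as is customary for such bounds [1]. Take a graph from Fact 2, and add a vertex adjacent to all others. The resulting graph $H$ has no isolated vertices, and its stable set polytope projects onto the original one. Consider $N(H)$ with the unrounded policy $\hat\pi$.

Each $\sigma_i$ is an affine function of $d^P$, determined by the occupancy of $[i,s_1]$. For $e=(i,j)$, the number $f(\pi^\star,w(\sigma_i,\sigma_j),P^e)$ is $|E|$ times the expected total reward collected in copy $e$. It is thus linear in $d^P$. Consequently,
$$\tau_e=f\big(\pi^\star,w(\sigma_i,\sigma_j),P^e\big)-C(0,0)-c_1\sigma_i-c_2\sigma_j$$
is affine in $d^P$. By Jensen's inequality, the concave function $C$ dominates the bilinear interpolation of its corner values. So (4) gives
$$\tau_e\ge\kappa\,\sigma_i\sigma_j\ge0 .$$

The equations $\tau_e=0$, $e\in E$, therefore define a face of $\mathcal O$, which is the convex hull of the points $d^P$ satisfying them. For each such point, $\sigma\in[0,1]^U$ is supported on a stable set, so it lies in the stable set polytope. Conversely, the indicator of every stable set is obtained by choosing each $P^e$ to minimize $f$. The face thus maps affinely onto the stable set polytope of $H$. Affine slices and affine images do not increase the size of a lift, so Fact 2 applies. ∎

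Theorem 4 also limits state augmentation. Suppose that an ordinary discounted MDP, on any enlarged state space and with rewards linear in $r$, reproduces (PE) for all $r$. Its occupancy polytope is then a lift of $\mathcal O$. For the networks above, it must have $2^{\Omega(n^{1/13})}$ state-action pairs.

## 6. Discussion

**Shared budgets.** Let $|\mathcal S|\ge2$ and $1\le p<\infty$. Let $K$ consist of the kernels within entrywise $\ell_p$ distance $b>0$ of a nominal kernel whose entries are all at least $b$. For nonconstant $V$, a minimizer of (1) must spend the whole budget on state $s$. The weak SSP therefore fails, and Theorem 3 applies however small $b$ is. In contrast, a single global $\ell_1$ ball admits polynomial-time evaluation [10]. Some assumption allowing many independent copies is thus necessary. The new tractable models sought in [5] must restrict how their sets are combined.

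**Shared factors.** Take two states, one action, and $K=\{P:P_1=P_2\}$. This set is r-rectangular but not s-rectangular. By Theorem 1, next-state rewards make evaluation hard to approximate even when each factor has two outcomes and is shared by two states. This complements the one-factor result of [4].

The same set shows that the gap of Theorem 3 cannot extend to every set covered by Theorem 1, unless P = NP. Take an optimal solution of the adversarial MDP. In a given copy, let $p^1,p^2$ be the rows that it uses, and let $d_1,d_2$ be the occupancies of the two entries. Replace both rows by $(d_1p^1+d_2p^2)/(d_1+d_2)$, or by any common row if $d_1+d_2=0$. The resulting kernel is feasible and has the same state occupancies. Its return is larger by at most $2d_1d_2/(d_1+d_2)\le(d_1+d_2)/2$ per copy. So (PE) lies between $\mu^\top u^\pi$ and $\mu^\top u^\pi+1/2$, and can be estimated within $1/4$.

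**NP-hardness cannot be strengthened uniformly.** Take one action and the two rows $(p,1-p)$ and $(1-p,p)$, with $p\in[0,1]$. This set lacks the weak SSP. In a network, each parameter changes the kernel by a matrix of rank one. In the weak regime, the Sherman–Morrison formula shows that the discounted return is linear-fractional in each parameter, with no pole on $[0,1]$. It is therefore monotone, and some worst kernel has all parameters in $\{0,1\}$. Exact comparison of (PE) with a threshold is then in NP or coNP, according to the direction of the inequality. Hence the $\forall\mathbb R$-hardness of [17] cannot hold for every incompatible set unless $\forall\mathbb R=\mathrm{coNP}$.

## 7. Conclusion

For uncertainty sets that may be combined independently, the simultaneous solvability properties of [5] mark the boundary of efficient computation, assuming P $\ne$ NP. The classification covers all compact sets for evaluation and for optimization over stationary policies, and all convex compact sets for optimization over history-dependent policies. We do not classify history-dependent optimization for compatible sets that are nonconvex, where a policy can profit from learning the kernel. It also remains open which incompatible polytopes make exact evaluation $\forall\mathbb R$-hard.
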